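# A short proof that $\mathsf{AC}^0\not\subseteq\mathsf{BQAC}^0/\mathsf{qpoly}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Wang proved that $\mathsf{QAC}^0$ circuits with quantum advice have only inverse-polynomial advantage on an explicit family of linear-size monotone CNFs. They build a low-degree operator approximation on top of OpenAI's localization theorem and compare it with Sherstov's approximate-degree lower bound. We prove both their separation and their approximation theorem at full strength, without assuming localization and without constructing the approximant. One short induction bounds the dual quantity directly. An appendix gives a short proof of Sherstov's bound, so the whole argument rests on textbook facts.

## 1. Introduction

A *circuit of depth $d$* on $N$ qubits is a unitary $L_dG_d\cdots L_1G_1L_0$. Each $L_i$ is a tensor product of one-qubit unitaries, and each $G_i$ is a possibly empty product of generalized Toffoli gates on disjoint sets of qubits. The inverse of such a circuit also has depth $d$.

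A circuit $U$ receives one copy of its classical input. The other qubits, advice and ancillas, start in an arbitrary input-independent state. One output qubit is measured, so the *acceptance operator* is $E=U^\dagger P_{\rm out}U$, where $P_{\rm out}$ projects that qubit onto $|1\rangle$.

**Theorem 1** (Sun–Wang [SW, Theorem 1.1]). *There is an explicit $\mathsf P$-uniform family of monotone CNFs $H_n$, each with at most $3n$ literals and all $n$ variables relevant, with the following property. For each $d\ge1$ there is $\gamma_d>0$ such that, for every fixed $c_0\ge 1$ and all large $n$, every depth-$d$ circuit on at most $(n+1)^{c_0}$ qubits with arbitrary quantum advice has worst-case success probability at most $1/2+O_d(n^{-\gamma_d})$ on $H_n$. In particular, $\mathsf{AC}^0\not\subseteq\mathsf{BQAC}^0/\mathsf{qpoly}$.*

Split the qubits into registers $X$ and $A$. Write $\deg_XB\le k$ if $B=\sum_\sigma\sigma\otimes B_\sigma$, where $\sigma$ ranges over Pauli strings on $X$ with at most $k$ non-identity factors.

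**Theorem 2** ([SW, Theorem 1.2]). *Fix $d\ge1$, $\kappa\ge1$, $\alpha\in(0,1)$ and $\eta>0$. For all large $m$, every depth-$d$ circuit on $N\le m^\kappa$ qubits and every $m$-qubit register $X$, there is a Hermitian $B$ with*
$$\|E-B\|\le e^{-m^\alpha},\qquad \deg_XB\le m^{1-(1-\alpha)2^{-d}+\eta}.$$

### Previous work

Operator-norm approximations of this kind were first obtained for slightly superlinear width [ADOY, DOY]. OpenAI [OAI] proved that parity is not in $\mathsf{QAC}^0$ by means of a *product-projection localization* theorem, whose proof has since been simplified and explained [GJL, Kin, GMV, GJ].

To our knowledge, [SW] is the only previous proof of Theorems 1 and 2. It takes localization as a black box and then:

1. derives a transition bound for Pauli strings;
2. twirls over the Pauli group and takes a spectral cutoff, obtaining a projection on the advice register;
3. proves a replacement lemma that uses this projection;
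4. peels the layers while tracking contractions, supports and a coefficient budget.

This gives Theorem 2. Sherstov's theorem [She], a second black box, then gives Theorem 1.

### What is new

We remove all four steps, and we do not need localization as an input.

Localization says that a shallow circuit barely connects a product subspace to the states at large Hamming distance from it. We observe that the induction behind it needs much less. It works for any two subspaces that no local operator connects, provided the projection onto the first has a cheap expansion in product projections. This is Theorem 6, the new result of the paper, and Theorem 2 follows from it by duality. Thus an argument of the size previously used for localization alone now proves the entire quantum part.

We also simplify the family $H_n$ and give a short proof of Sherstov's theorem.

The squaring step and the descent through scales in Section 3 come from [OAI]. The two lemmas of Section 2 are known, and we include their proofs. The use of selector variables in $H_n$ comes from [SW]. The appendix follows the hardness-amplification scheme of Bun and Thaler [BT].

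## 2. Two elementary lemmas

Throughout, $N\ge2$ and $\|\cdot\|$ is the operator norm. A *product projection* is $K=\bigotimes_{i=1}^NK_i$, where each $K_i$ is the identity or a rank-one projection. Its *support* is the set of rank-one positions, and its *size* $|K|$ is their number.

The *counter* of $K$ is $D=\sum_i(I-K_i)$. Its eigenvalues are integers in $[0,N]$. Brackets denote spectral projections, so $K=[D=0]$. The *weight* of a linear combination is the sum of the absolute values of its coefficients.

**Lemma 3** (cf. [OAI, GJL, Kin]). *If $G$ is a layer of Toffoli gates and $K$ is a product projection, then $G^\dagger KG$ is a combination of product projections with weight at most $36^{|K|}$.*

*Proof.* Each gate equals $I-2\Pi$, where $\Pi$ projects its controls onto $|1\rangle$ and its target onto $|-\rangle$. Gates that miss the support of $K$ cancel, and at most $|K|$ gates remain. Expanding these on both sides of $K$ gives a combination, with weight at most $9^{|K|}$, of tensor products of one-qubit contractions.

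Outside the support of $K$, every factor is the identity or a rank-one projection, because each qubit lies in at most one gate. On the support, write each factor as a combination of rank-one projections with weight at most $4$, by diagonalizing its Hermitian and anti-Hermitian parts. ∎

**Lemma 4** (cf. [KLS, OAI]). *Let $K$ be a product projection with counter $D$, and let $1/2\le t\le r$. For some $h=O(\sqrt{rt}\,\log^2N)$ there is a combination $F$, with weight at most $e^h$, of product projections of size at most $h$, such that*
$$\|(K-F)\,[D\le r]\|\le e^{-2t}.$$

*Proof.* Let $\tau=\lceil2t\rceil\le4t$, let $T_\ell$ be the Chebyshev polynomial of degree $\ell$, and put
$$q(x)=\prod_{j=1}^{\tau}\Bigl(1-\frac xj\Bigr)\cdot\frac{T_\ell\bigl(1+(\tau-x)/r\bigr)}{T_\ell(1+\tau/r)}.$$
Then $q(0)=1$ and $q(1)=\dots=q(\tau)=0$. For $\tau<x\le\min(r,N)$, the product has absolute value at most $N^\tau$ and the numerator has absolute value at most $1$. The denominator is at least
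$$\tfrac12\bigl(1+\sqrt{2\tau/r}\bigr)^\ell\ge\tfrac12\exp\bigl(\tfrac\ell2\sqrt{\tau/r}\bigr).$$
So some $\ell=O(\sqrt{rt}\log N)$ gives $|q(x)|\le e^{-2t}$ at all integers $1\le x\le\min(r,N)$.

Let $g=\min(\tau+\ell,\lfloor r\rfloor,N)$. At the integers $0\le x\le\min(r,N)$, Newton's formula gives
$$q(x)=\sum_{i=0}^gc_i\binom xi,\qquad |c_i|=\Bigl|\sum_{j=0}^i(-1)^{i-j}\binom ijq(j)\Bigr|\le2^i.$$
Hence $F=\sum_{i\le g}c_i\binom Di$ satisfies the error bound. The operator $\binom Di$ is the sum of $\prod_{j\in S}(I-K_j)$ over the $i$-element subsets $S$ of the support of $K$. So $F$ uses product projections of size at most $g$, with weight at most $(2N+1)^g$. ∎

## 3. Shallow circuits barely connect distant subspaces

We allow an extra finite-dimensional *reference system*, on which circuits and product projections act as the identity.

**Definition 5.** Let $1\le k\le m\le N$ be real numbers. Two orthogonal projections $(P,Q)$ on the $N$ qubits and a reference system form an *$(m,k)$-pair* if:

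1. $QKP=0$ for every product projection $K$ with $|K|\le k$;
2. $P=\sum_aJ_a\otimes C_a$, where the $J_a$ are product projections, the $C_a$ act on the reference system, and $\sum_a\|C_a\|\le8^m$.

**Example.** If $K$ has counter $D$ and $1\le r\le N$, then $(K,[D>r])$ is an $(r,r)$-pair with trivial reference system. Indeed, an operator on at most $r$ qubits raises the counter by at most $r$.

**Theorem 6.** *Fix $d\ge0$ and $0<\varepsilon<1$, and let $N$ be sufficiently large in terms of $d$ and $\varepsilon$. Let $(P,Q)$ be an $(m,k)$-pair, $V$ a depth-$d$ circuit, and $K$ a product projection. Put $\theta=(k/m)^{2^d}$. Then*
$$\|Q\,V^\dagger KV\,P\|\le\exp(-\theta mN^{-\varepsilon})\qquad\text{if }|K|\le\theta mN^{-\varepsilon},\tag{a}$$
$$\|Q\,V^\dagger KV\,P\|\le2\exp(-\theta^2mN^{-\varepsilon})\qquad\text{for every }K.\tag{b}$$

For the pairs in the Example, (b) is the localization theorem of [OAI].

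*Proof.* Write $(\mathrm a_d)$ and $(\mathrm b_d)$ for the two assertions at depth $d$, for all $\varepsilon$. We prove
$$(\mathrm a_0)\Rightarrow(\mathrm b_0)\Rightarrow(\mathrm a_1)\Rightarrow(\mathrm b_1)\Rightarrow\cdots.$$

**The base case $(\mathrm a_0)$.** Here $V^\dagger KV$ is a product projection of size at most $k$, so the norm is zero.

**$(\mathrm b_d)$ implies $(\mathrm a_{d+1})$.** Let $s=(k/m)^{2^{d+1}}mN^{-\varepsilon}$ and $|K|\le s$. If $s<1$, then $K=I$ and the norm is zero. Otherwise, absorb the last one-qubit layer into $K$ and expand the last Toffoli layer by Lemma 3. Applying $(\mathrm b_d)$ with exponent $\varepsilon/2$ to each term bounds the norm by
$$36^s\cdot2\exp(-sN^{\varepsilon/2})\le e^{-s}.$$

**$(\mathrm a_d)$ implies $(\mathrm b_d)$.** We prove
$$\|QV^\dagger KVP\|\le2e^{-t},\qquad t=\theta^2m^{1+\varepsilon}N^{-2\varepsilon}.\tag{1}$$
This gives (b) with exponent $2\varepsilon$, which suffices because $\varepsilon$ is arbitrary.

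Fix a large $N$ and induct on $\lfloor\log_2(N/m)\rfloor$. Thus we may assume (1) for all $(m',k')$-pairs with $m'\ge2m$, all depth-$d$ circuits and all product projections. This assumption is vacuous when $m>N/2$. We may also assume $t\ge1/2$, since otherwise (1) is trivial.

Put
$$\Lambda=N^{\varepsilon^2/9},\qquad s=\theta m/\Lambda,\qquad r=m^{1-\varepsilon}N^{2\varepsilon}/\Lambda^4.$$
Since $m\le N$, we have $(r/m)^\varepsilon\ge(N^\varepsilon/\Lambda^4)^\varepsilon\ge\Lambda^5$. Also $s,t\le m$. Therefore
$$r\ge2m,\qquad t\le\sqrt{rt}=\frac s\Lambda,\qquad r^{1+\varepsilon}N^{-2\varepsilon}=\frac m{\Lambda^4}\Bigl(\frac rm\Bigr)^{\varepsilon}\ge\Lambda m.\tag{2}$$

Let $D$ be the counter of $K$, and take $F$ from Lemma 4. By (2), $h=O(s\log^2N/\Lambda)\le s/2$.

Write $\hat K=V^\dagger KV$ and $\hat F=V^\dagger FV$. Square the norm, replace the first copy of $\hat K$ by $\hat F$, and split the error according to whether $D\le r$:
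$$
\begin{aligned}
\|Q\hat KP\|^2=\|Q\hat KP\hat KQ\|
&\le\|Q\hat FP\|+\|(K-F)\,VPV^\dagger K\|\\
&\le\|Q\hat FP\|+e^{-2t}+(1+e^{s/2})\,\|[D>r]\,VPV^\dagger K\|.
\end{aligned}\tag{3}
$$

For the first term, apply $(\mathrm a_d)$ with exponent $\varepsilon^2/9$ to each product projection in $F$. This gives
$$\|Q\hat FP\|\le e^{s/2}e^{-s}\le e^{-2t}.$$

The last term vanishes if $r>N$. Otherwise $(K,[D>r])$ is an $(r,r)$-pair with $r\ge2m$. The induction hypothesis for this pair and the circuit $V^\dagger$, together with (2), gives
$$\|[D>r]\,VJV^\dagger K\|\le2e^{-\Lambda m}\qquad\text{for every product projection }J.$$
Expanding $P=\sum_aJ_a\otimes C_a$ therefore bounds the last term of (3) by
$$(1+e^{s/2})\cdot8^m\cdot2e^{-\Lambda m}\le e^{-2t},$$
where we used $s,t\le m$ and $m\ge1$.

So (3) is at most $3e^{-2t}$, which proves (1). Every lower bound on $N$ used above depends only on $d$ and $\varepsilon$, and not on the stage of the induction. ∎

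## 4. Proof of Theorem 2

We use a standard duality argument. It is the operator analogue of the duality between approximate degree and bounded indistinguishability [BIVW].

Let $k=m^{1-(1-\alpha)2^{-d}+\eta}$, and let $\mathcal L$ be the complex vector space of operators with $\deg_X\le k$. We may assume $E\notin\mathcal L$. In particular, $1\le k<m$ and $\eta<1$.

The trace norm is dual to the operator norm. By Hahn–Banach, there is an operator $\Omega$ of trace norm $1$ with
$$\operatorname{Tr}(\Omega B)=0\quad(B\in\mathcal L),\qquad\operatorname{Tr}(\Omega E)=\operatorname{dist}(E,\mathcal L).$$
Take a singular value decomposition $\Omega=\sum_i\lambda_i|v_i\rangle\langle u_i|$. Using a reference system with orthonormal basis $(e_i)$, define the unit vectors
$$u=\sum_i\sqrt{\lambda_i}\,u_i\otimes e_i,\qquad v=\sum_i\sqrt{\lambda_i}\,v_i\otimes e_i.$$
Then $\langle u|O|v\rangle=\operatorname{Tr}(\Omega O)$ for every operator $O$ on the $N$ qubits.

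Let $Q=|u\rangle\langle u|$, and let $P$ project onto the subspace $\{O_Av: O_A\text{ an operator on }A\}$. We check that $(P,Q)$ is an $(m,k)$-pair.

1. If $|K|\le k$, then $KO_A\in\mathcal L$, so $\langle u|KO_A|v\rangle=0$. Hence $QKP=0$.
2. The range of $P$ is invariant under all operators on $A$, so $P$ commutes with them. Hence $P=\sum_\sigma\sigma\otimes I_A\otimes C_\sigma$, summed over the $4^m$ Pauli strings on $X$. Here $\|C_\sigma\|=\|2^{-m}\operatorname{Tr}_X(\sigma P)\|\le1$, and each $\sigma$ is a signed sum of at most $2^m$ product projections. The total is at most $8^m$.

Apply Theorem 6(a) with $K=P_{\rm out}$ and $\varepsilon=\eta/\kappa$. Since
$$\theta mN^{-\varepsilon}\ge m^{\alpha+2^d\eta-\eta}\ge m^\alpha\ge1=|P_{\rm out}|,$$
we obtain
$$\operatorname{dist}(E,\mathcal L)=\langle u|E|v\rangle\le\|QEP\|\le e^{-m^\alpha}.$$
Let $B$ be the Hermitian part of a nearest point of $\mathcal L$. It lies in $\mathcal L$ and is no farther from $E$. ∎

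## 5. Proof of Theorem 1

We use the same classical bound as [SW]. It is proved in the appendix. Below, $\|\cdot\|_\infty$ is the maximum absolute value on the Boolean cube.

**Theorem 7** (Sherstov [She]). *For every $\delta\in(0,1)$ there is $w$ such that, for all large $m$, some monotone CNF $f$ of width at most $w$ on $m$ variables satisfies $\|f-p\|_\infty\ge1/2-m^{-2}$ for every real polynomial $p$ of degree less than $m^{1-\delta}$.*

**The formula.** Let $\mathcal S_n$ consist of the nonempty finite sets $S$ of positive integers with $(4\max S)^{|S|}\le n$. At most $n/4^j$ of them have size $j$. Hence $|\mathcal S_n|\le n/3$ and $\sum_{S\in\mathcal S_n}|S|\le4n/9$.

Name the $n$ variables $x_i$ for $1\le i\le n/4$, $y_S$ for $S\in\mathcal S_n$, and $z_j$ for the rest. Define
$$H_n=\bigwedge_{S\in\mathcal S_n}\Bigl(y_S\vee\bigvee_{i\in S}x_i\Bigr)\wedge\bigwedge_jz_j.$$
This monotone CNF has at most $13n/9$ literals and can be written down in polynomial time.

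Each variable is relevant, because $H_n$ can be restricted to it. For $x_i$, set $y_{\{i\}}=0$. For $y_S$, set all the $x_i$ to $0$. In these two cases, and for $z_j$, set all remaining variables to $1$.

**The lower bound.** Fix $d$, put $\delta=2^{-d}/4$, and take $w$ from Theorem 7. For large $n$, let $m=\lfloor n^{1/w}/4\rfloor$, and let $f$ be the corresponding CNF on $x_1,\dots,x_m$. Since $f$ is not constant, its clauses are nonempty, and so they belong to $\mathcal S_n$.

Set $y_S=0$ for the clauses $S$ of $f$, and set every other variable except $x_1,\dots,x_m$ to $1$. This restricts $H_n$ to $f$.

Consider a depth-$d$ circuit for $H_n$ on $N\le(n+1)^{c_0}$ qubits. For large $n$ we have $N\le m^{wc_0+1}$. Let $X$ hold $x_1,\dots,x_m$, and let $\rho$ be the state of the fixed inputs, ancillas and advice. Take $B$ from Theorem 2 with $\alpha=1/2$ and $\eta=\delta/2$. Then
$$p(x)=\operatorname{Tr}\bigl(B\,(|x\rangle\langle x|\otimes\rho)\bigr)$$
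is a real polynomial of degree at most $m^{1-3\delta/2}$, because $\langle x|\sigma|x\rangle$ depends only on the bits where $\sigma$ is not the identity. It is within $e^{-\sqrt m}$ of the acceptance probability on every $x$.

By Theorem 7, on some input the success probability is at most
$$\tfrac12+m^{-2}+e^{-\sqrt m}=\tfrac12+O(n^{-2/w}).$$
Since $w$ depends only on $d$, Theorem 1 holds with $\gamma_d=2/w$. ∎

The argument applies equally to the family defined in [SW], which also restricts to every monotone width-$w$ CNF on $\Theta_w(n^{1/w})$ variables.

## Appendix. A short proof of Theorem 7

As in [BT], we repeatedly compose with an AND of ORs and present the input as a list. Two choices keep the width constant. The OR gadget has polynomially small error, so an AND of constantly many copies suffices. List entries are written in a constant-weight code, so each is recognized by constantly many bits.

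The gadget is a variant of the usual dual polynomial for OR.

**Lemma 8.** *For integers $k\ge1$ and $b\ge2$, there are random variables $Z_0,Z_1\in[0,bk^4]$ with the same first $k$ moments and mean at most $8$, such that $Z_1\ge1$ always and $\Pr[Z_0\ne0]\le8/b$.*

*Proof.* Interpolate at the nodes $u_0=1$ and $u_i=bi^4$ for $1\le i\le k$. Every polynomial $g$ of degree at most $k$ satisfies
$$g(0)=\sum_{i=0}^k\lambda_ig(u_i),\qquad\lambda_i=\prod_{j\ne i}\frac{u_j}{u_j-u_i}.\tag{4}$$
Here $\lambda_0>0$. For $i\ge1$, factoring $j^4-i^4$ gives
$$u_i|\lambda_i|=\frac{u_i}{u_i-1}\cdot\frac{2\,(k!)^2}{(k-i)!\,(k+i)!}\cdot\prod_{j\in[k]\setminus\{i\}}\frac{j^2}{j^2+i^2}\le2\cdot2\cdot2^{1-i}.$$

Move the terms of (4) with $\lambda_i<0$ to the left. The two sides are now integrals of $g$ against nonnegative measures. Taking $g=1$ shows that these measures have the same total mass, which is at least $1$. Normalize them to obtain the laws of $Z_0$ (left) and $Z_1$ (right).

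The first $k$ moments agree, $Z_1\ge1$, and $\mathbb EZ_0\le\sum_{i\ge1}2^{3-i}=8$. Nonzero values of $Z_0$ are at least $b$, so Markov's inequality gives the last claim. ∎

*Proof of Theorem 7.* By the substitution $f(x)\mapsto1-f(1-x)$, we may work with monotone DNFs.

Call $\delta\in(0,1]$ *good* if for every $C\ge1$ there is $w$ such that, for all large $m$, some monotone DNF $f$ of width at most $w$ on $m$ variables satisfies
$$\|f-p\|_\infty\ge1/2-m^{-C}\qquad\text{whenever }\deg p<m^{1-\delta}.$$
The function $f=x_1$ shows that $\delta=1$ is good. It suffices to prove that if $\delta$ is good, then so is $0.9\delta$.

**Construction.** Fix $C$, and let the target number of variables $n$ be large. Put
$$\eta=\frac\delta{100},\quad m=\lceil n^{1/(1+3\eta)}\rceil,\quad b=\lceil m^\eta\rceil,\quad k=\lceil m^{\delta/6}\rceil,\quad c=\Bigl\lceil\frac{3C+2}\eta\Bigr\rceil.$$
Take the width-$w$ DNF $f$ on $m$ variables supplied for $\delta$ and the constant $3C$.

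Call the pairs $(i,j)\in[m]\times[c]$ *labels*. Since $\binom{cb}c\ge b^c\ge cm$, we can give the labels distinct codewords in $\{0,1\}^{cb}$, each of Hamming weight $c$. A block of $cb$ bits *shows* a label if it has ones wherever that label's codeword does. A codeword shows only its own label, and the zero block shows none.

The new input consists of $mb$ blocks. This uses $cmb^2\le n$ bits, and any remaining bits are ignored. Define
$$f'=f(x_1,\dots,x_m),\qquad x_i=\bigwedge_{j=1}^c\bigl(\text{some block shows }(i,j)\bigr).$$
By distributivity, $f'$ is a monotone DNF of width at most $c^2w$.

Let $p$ have degree $\Delta<n^{1-0.9\delta}\le m^{1-5\delta/6}$, and put $\xi=\|f'-p\|_\infty$. We must show $\xi\ge1/2-n^{-C}$, so assume $\xi\le1/2$. We average $p$ twice to obtain an approximation to $f$.

**First average.** Put $W=17cm$ and $M=bk^4$. Let $z=(z_{ij})$ be a nonnegative vector with sum $|z|\le W$. Fill the blocks independently, giving each the codeword of $(i,j)$ with probability $z_{ij}/W$ and the zero string with the remaining probability.

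The expectation of a monomial is a product of linear forms in $z$, one for each block it meets. So $\mathbb Ep=g(z)$ for a polynomial $g$ of degree at most $\Delta$, and $|g|\le2$ on this simplex.

By Chebyshev's growth bound, a degree-$\Delta$ polynomial bounded by $2$ on $[0,1]$ is bounded by $2(4y)^\Delta$ at $y\ge1$. Applying this to $y\mapsto g(yz/M)$ at $y=M$ gives
$$|g(z)|\le2(4M)^\Delta\qquad\text{for all }z\in[0,M]^{cm}.\tag{5}$$

**Second average.** For $a\in\{0,1\}^m$, draw the $z_{ij}$ independently, with $z_{ij}$ distributed as $Z_{a_i}$ from Lemma 8. Put $\tilde p(a)=\mathbb Eg(z)$. The expectation of a monomial depends on $a_i$ only if some $z_{ij}$ has exponent greater than $k$. Hence
$$\deg\tilde p\le\Delta/k<m^{1-\delta}.$$

**Error.** Since $e^y\le1+2y$ on $[0,1]$, we have $\mathbb Ee^{|z|/M}\le e^{16cm/M}$. Markov's inequality gives
$$\Pr[|z|>W]\le e^{-cm/M}\le\exp(-m^{1-0.7\delta}).$$
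By (5) and $\Delta\le m^{1-5\delta/6}$, this event contributes at most $e^{-m^{\Omega(1)}}$ to $\mathbb E|g(z)-f(a)|$.

When $|z|\le W$, fill the blocks as above. Then
$$|g(z)-f(a)|\le\xi+\Pr[x\ne a\mid z].$$
There are two ways to have $x_i\ne a_i$.

- If $a_i=1$, some label $(i,j)$ must be missed. Since $z_{ij}\ge1$, each such label is missed with probability at most $(1-1/W)^{mb}\le e^{-b/(17c)}$.
- If $a_i=0$, all of $z_{i1},\dots,z_{ic}$ must be nonzero. Over the choice of $z$, this has probability at most $(8/b)^c\le8^cm^{-3C-2}$.

A union bound gives $\|f-\tilde p\|_\infty\le\xi+m^{-3C}$ for large $m$. By the choice of $f$, and since $n\le m^2$,
$$\xi\ge\tfrac12-2m^{-3C}\ge\tfrac12-n^{-C}.$$
Thus $0.9\delta$ is good. ∎
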